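\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sA}{\mathrm{s}\mathcal{A}}
\newcommand{\sB}{\mathrm{s}\mathcal{B}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Nm}{\mathrm{N}}
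\newcommand{\Zy}{\mathrm{Z}}
\newcommand{\Bd}{\mathrm{B}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\UCE}{\textup{(UCE)}}
\newcommand{\UCEB}{\textup{(UCE$_{\mathcal{B}}$)}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[The condition (UCE) in all degrees]{The universal central extension condition\\ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casas and Van der Linden proved that, under their condition (UCE), a central extension in a semi-abelian category is universal exactly when the first two homology objects of its domain vanish. We show that in a semi-abelian variety this condition on ordinary extensions already gives the theorem in every degree: a central extension of degree $n$ of an $(n-1)$-truncated simplicial object is universal exactly when the first $n+1$ homology objects of its domain vanish. We work relative to an arbitrary Birkhoff subcategory, where a relative form of (UCE) is necessary and sufficient. The proof applies whenever there are enough projectives and exact sequential colimits. Counterexamples show that neither the colimits nor the truncation can be omitted.
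\end{abstract}


\maketitle

\section*{Introduction}
This article extends the recognition theorem for universal central extensions from degree one to all degrees. Let $\A$ be a semi-abelian category with enough projectives and $\B$ a Birkhoff subcategory with reflector $\bb$. The main result of Casas and Van der Linden's relative theory~\cite[Theorem~4.4]{CVdL} is that a $\bb$-central extension $u\colon U\to A$ is universal precisely when $\HH_1(U,\bb)$ and $\HH_2(U,\bb)$ vanish. It has two hypotheses. One is that $\B$ contains all abelian objects. The other is \emph{condition}~\UCE: two $\ab$-central extensions $C\to B\to A$ whose middle object is $\ab$-perfect must have an $\ab$-central composite. This fails for non-associative algebras. Gray and Van der Linden~\cite{GVdL} proved it for peri-abelian categories, and Gray~\cite{Gray} deduced it from the weaker condition (WNH). Their results enlarge the class of categories to which the theorem applies, but do not go beyond $\HH_2$.

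Under \UCE, then, one central extension removes the second homology of a perfect object. It is natural to try to remove $\HH_3$ by a central extension of degree two, and so on. For groups this is Dror's construction of acyclic spaces~\cite{Dror}, where the required vanishing comes from the Serre spectral sequence. By a central extension \emph{of degree $n$} of a simplicial object $X$ we mean the homotopy fibre of a morphism from $X$ to an Eilenberg--Mac\,Lane object $K[n]$. For an ordinary object these are classified by $\HH^{n+1}(X,K)$, as are Duskin's torsors~\cite{Duskin} and, in the absolute case and under a commutator condition, $n$-fold central extensions~\cite{RVdL}. The \emph{existence} of universal higher extensions is understood through work of Peschke and Van der Linden; see~\cite{Peschke, PVdL} and \cite[6.3]{CVdL}. Our subject is their \emph{recognition}.

One might expect each degree to require its own version of \UCE. Our main result, Theorem~\ref{Main}, says that no new condition appears. Suppose that sequential colimits in $\A$ are exact, as they are in any variety, and let $\B$ be any Birkhoff subcategory. Then a relative form \UCEB\ of the condition, which follows from the two hypotheses above, is equivalent to the following statement: \emph{for every $n\geq1$, a $\bb$-central extension $U\to X$ of degree $n$ of an $(n-1)$-truncated object is universal if and only if}
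\[
\HH_1(U,\bb)=\dots=\HH_{n+1}(U,\bb)=0.
\]
The case $n=1$ needs no colimits and gives back the theorem of~\cite{CVdL}. As a consequence, every perfect object has a universal acyclic cover built from exactly one universal central extension in each degree (Theorem~\ref{Tower}).

The proof reduces degree $n$ to degree one. Its key step replaces a simplicial object whose first $n$ homology objects vanish by a weakly equivalent one whose terms in degrees below $n$ are \emph{perfect objects of $\A$}. This is a simplicial version of the covering of a perfect group by a perfect locally free group, which goes back to Heller and to Berrick and Casacuberta~\cite{BC}; see~\cite{Berrick}. Chataur, Rodr\'\i guez and Scherer~\cite{CRS}, extending work of Livernet, used that covering idea for algebras over an operad. They obtain acyclic covers by a different route, as fibres of plus-constructions.

The best one could hope for is a theorem in all degrees under exactly the hypotheses of~\cite{CVdL}, with no assumption on colimits. This is false. Example~\ref{Counter1} is a semi-abelian category with enough projectives which satisfies \UCE\ and in which recognition fails in every degree $n\geq2$. Example~\ref{Counter2} shows that the truncation hypothesis is needed as well.

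Section~\ref{Basic} fixes the context and proves a Hurewicz lemma. Section~\ref{Construction} constructs the universal central extension of degree $n$. Section~\ref{Reduction} contains the reduction to degree one, from which we derive the recognition theorem in Section~\ref{Recognition}. Section~\ref{Examples} gives examples and the two counterexamples.

\section{Basic definitions and results}\label{Basic}
Throughout, $\A$ is a semi-abelian category~\cite{BB} with enough regular projectives, and $\B$ is a Birkhoff subcategory with reflector $\bb$ and unit $\eta$. Then $\B$ is also semi-abelian with enough projectives. Its abelian objects form an abelian category $\Ab(\B)$. We follow the terminology of~\cite{CVdL}.

\subsection{Central extensions}
An \defn{extension} is a regular epimorphism. It is \defn{$\bb$-trivial} when its naturality square for $\eta$ is a pullback, and \defn{$\bb$-central} when its kernel pair projections are $\bb$-trivial. An object $P$ is \defn{$\bb$-perfect} when $\bb(P)=0$; its quotients are then $\bb$-perfect too.

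An extension $B\to A$ is central for the abelianisation functor $\ab$ if and only if its kernel $K$ is a central subobject of $B$, that is, the Huq commutator $[K,B]$ is zero~\cite{Gran-VdL}. Central subobjects are abelian and normal. For any normal $K$, the commutator $[K,B]$ lies in $K$ and is preserved by regular images. We call an extension \defn{strongly $\bb$-central} when its kernel is central and belongs to $\B$.

\begin{lemma}\label{Strong}
A strongly $\bb$-central extension is $\bb$-central. A $\bb$-central extension with a $\bb$-perfect domain is strongly $\bb$-central.
\end{lemma}
\begin{proof}
If $f\colon B\to A$ has a central kernel $K$, then a kernel pair projection of $f$ is isomorphic to $B\times K\to B$. This is $\bb$-trivial when $K$ is in $\B$, since $\bb$ preserves products. Conversely, a $\bb$-central extension with a $\bb$-perfect domain is $\ab$-central by~\cite[Proposition~2.18]{CVdL}. Its pullback $K\to0$ is $\bb$-central and split, hence $\bb$-trivial~\cite[Remark~1.4]{CVdL}, so $K$ is in $\B$.
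\end{proof}

\begin{definition}
Condition \defn{(UCE$_{\B}$)} holds when any two $\bb$-central extensions $P\to B\to A$ with $P$ a $\bb$-perfect object have a $\bb$-central composite.
\end{definition}

\begin{lemma}\label{Absolute}
If $\A$ satisfies \UCE\ and $\Ab(\A)\subset\B$, then \UCEB\ holds.
\end{lemma}
\begin{proof}
The object $B$ is $\bb$-perfect, hence $\ab$-perfect, and both extensions are $\ab$-central by Lemma~\ref{Strong}. So the composite has a central kernel. This kernel is abelian and therefore lies in $\B$.
\end{proof}

\subsection{Simplicial objects}
We identify objects of $\A$ with constant objects of the category $\sA$ of simplicial objects. The Moore complex of $X\in\sA$ has terms $\Nm_jX=\bigwedge_{i\geq1}\Ker d_i\leq X_j$ and differential $d_0$. Its cycles $\Zy_jX$ and boundaries $\Bd_jX=d_0(\Nm_{j+1}X)$ are normal in $X_j$, and $\pi_jX=\Zy_jX/\Bd_jX$. We say that $X$ is \defn{$m$-truncated} when $\pi_jX=0$ for $j>m$. We use two groups of standard facts.

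(S1) The functor $\Nm$ preserves short exact sequences, so that these induce long exact sequences of the objects $\pi_j$; and $\pi_jX$ is abelian for $j\geq1$~\cite{EVdL}. By protomodularity, $X_j$ is the join of $\Nm_jX$ and the images of the degeneracies. Hence $f$ is degreewise a regular epimorphism as soon as $\Nm f$ is.

(S2) The category $\sA$ is a simplicial model category in which every object is fibrant, the weak equivalences are the $\pi_*$-isomorphisms, and degreewise regular epimorphisms are fibrations~\cite[II.4, Theorem~4]{Quillen}, \cite{VdL}. The trivial fibrations are the morphisms whose relative matching morphisms are regular epimorphisms; in particular they induce regular epimorphisms on terms, cycles and boundaries. The cofibrant objects are those whose latching morphisms have the left lifting property with respect to regular epimorphisms.

Because all objects are fibrant, weak equivalences are stable under pullback along fibrations. For the same reason, any isomorphism $V\cong W$ in the homotopy category is represented by a span $V\leftarrow V'\to W$ of trivial fibrations. We write $\Map$ for derived mapping spaces. Two morphisms, or two composable pairs, are \defn{weakly equivalent} when a zigzag of objectwise weak equivalences connects them.

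\subsection{Truncations}\label{Truncation}
Call a normal subobject $R$ of $V_m$ \defn{admissible} when $\Bd_mV\leq R\leq\Zy_mV$. It determines a normal simplicial subobject $V\langle R\rangle$ of $V$, with
\[
V\langle R\rangle_j=\bigwedge_{\alpha\colon[m]\to[j]}(\alpha^*)^{-1}(R).
\]
All faces vanish on $R$, so $V\langle R\rangle_j=0$ for $j<m$ and $V\langle R\rangle_m=R$. For $j>m$, each $\alpha^*$ vanishes on $\Nm_jV$, except for $d_0\colon\Nm_{m+1}V\to V_m$, whose image $\Bd_mV$ lies in $R$. Thus the Moore complex of $V\langle R\rangle$ is
\[
\cdots\to\Nm_{m+2}V\to\Nm_{m+1}V\to R\to0\to\cdots\to0.
\]
We abbreviate $V/V\langle R\rangle$ to $V/R$. By (S1) this quotient is $m$-truncated, it has the same $\pi_j$ as $V$ for $j<m$, and
\[
(V/R)_m=V_m/R,\qquad \Bd_m(V/R)=0,\qquad \pi_m(V/R)=\Zy_mV/R.
\]
A morphism $V\to X$ which maps $R$ into an admissible $S\leq X_m$ induces a morphism $V/R\to X/S$. Note also that if $\pi_jV=0$ for all $j<m$, then the inclusion $V\langle\Zy_mV\rangle\to V$ is a weak equivalence.

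\subsection{Homology}
For $X\in\sA$ with cofibrant replacement $Q$, and for $i\geq1$, put
\[
\HH_i(X,\bb)=\pi_{i-1}\bb(Q).
\]
This is a homotopy invariant, since $\bb\colon\sA\to\sB$ is a left Quillen functor. We have $\HH_1(X,\bb)=\bb(\pi_0X)$, while $\HH_i(X,\bb)$ lies in $\Ab(\B)$ for $i\geq2$. We say that $X$ is \defn{$n$-acyclic} when $\HH_i(X,\bb)=0$ for $1\leq i\leq n$, and \defn{acyclic} when this holds for all $n$.

For $L\in\Ab(\B)$, let $L[i]$ be the simplicial abelian object whose Moore complex is $L$ concentrated in degree $i$. The group $\HH^{i+1}(X,L)=\pi_0\Map(X,L[i])$ is the $i$-th cohomology group of the cosimplicial abelian group $\Hom(Q,L)$. The group $\pi_k\Map(X,L[i])$ is $\HH^{i+1-k}(X,L)$ for $k\leq i$, and zero for $k>i$.

\begin{lemma}\label{Replacement}
Let $X$ be cofibrant and let $f\colon U\to X$ be an isomorphism in degrees below $n$. There is a trivial fibration $Q\to U$, with $Q$ cofibrant, which is an isomorphism in degrees below $n$. Moreover, $\HH_i(f,\bb)$ is an isomorphism for $i<n$ and a regular epimorphism for $i=n$.
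\end{lemma}
\begin{proof}
Put $Q_j=U_j$ for $j<n$. For $j\geq n$, let $Q_j$ be the sum of the latching object of $Q$ and a projective object covering the relative matching object of $Q\to U$. The first claim follows from (S2). The second holds because $\bb(Q)\to\bb(X)$ is an isomorphism in degrees below $n$.
\end{proof}

\begin{lemma}[Hurewicz]\label{Hurewicz}
Let $n\geq1$ and $L\in\Ab(\B)$. If $X$ is $n$-acyclic, then $\HH^i(X,L)=0$ for $i\leq n$, and evaluation on homology is an isomorphism
\[
\HH^{n+1}(X,L)\cong\Hom(\HH_{n+1}(X,\bb),L).
\]
Conversely, if $\HH_1(X,\bb)=0$ and $\HH^i(X,L)=0$ for all $i\leq n$ and all $L\in\Ab(\B)$, then $X$ is $n$-acyclic.
\end{lemma}
\begin{proof}
Take $X$ cofibrant and put $Y=\bb(X)$, so that $\Hom(X,L)=\Hom(Y,L)$. The inclusion $Y\langle\Zy_nY\rangle\to Y$ is a weak equivalence whose domain vanishes in degrees below $n$. By Lemma~\ref{Replacement}, applied in $\B$, the cofibrant object $Y$ is therefore homotopy equivalent to a cofibrant $C\in\sB$ with $C_j=0$ for $j<n$. The complex $\Hom(C,L)$ vanishes in degrees below $n$.

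For any $\varphi\colon C_n\to L$, the coboundary $\sum_k(-1)^k\varphi d_k$ vanishes on the image of each degeneracy, because $C_{n-1}=0$. On $\Nm_{n+1}C$ it equals $\varphi d_0$. By (S1), the $n$-cocycles are thus the morphisms from $C_n/\Bd_nC=\pi_nC$ to $L$. This proves the first statement. The converse follows by induction on $k<n$, taking $L=\HH_{k+1}(X,\bb)$.
\end{proof}

\section{The universal central extension of degree \texorpdfstring{$n$}{n}}\label{Construction}
Fix $n\geq1$. The results of this section need neither \UCEB\ nor infinite colimits. The existence theorem is a relative, simplicial form of the one described in~\cite[6.3]{CVdL}.

\begin{definition}\label{Degree}
A morphism $u\colon U\to X$ in $\sA$ is a \defn{$\bb$-central extension of degree~$n$} when it is weakly equivalent to the kernel of a fibration $X'\to K[n]$ with $K\in\Ab(\B)$. It is \defn{universal} when $\pi_0U$ is $\bb$-perfect and, for every $\bb$-central extension $V\to X$ of degree $n$, the derived space $\Map_X(U,V)$ of morphisms over $X$ is contractible.
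\end{definition}

Remark~\ref{DegreeOne} compares the case $n=1$ with the notions of~\cite{CVdL}.

\begin{lemma}\label{Strict}
Let $K\in\Ab(\B)$ and let
\[
0\to K[n-1]\to U\to X\to0
\]
be a short exact sequence in $\sA$ whose kernel is central in each degree. Then $U\to X$ is a $\bb$-central extension of degree $n$. Every $\bb$-central extension of degree $n$ is weakly equivalent to one of this form.
\end{lemma}
\begin{proof}
Let $C$ be the contractible simplicial abelian object with Moore complex $1_K\colon K\to K$ in degrees $n$ and $n-1$. It is an extension of $K[n]$ by $K[n-1]$. The antidiagonal $K[n-1]\to U\times C$ is central, hence normal; call its cokernel $E$. The projections induce a regular epimorphism $E\to X$ with kernel $C$, which is thus a weak equivalence, and a regular epimorphism $E\to K[n]$ with kernel $U$. This proves the first claim.

Conversely, given a fibration $\chi\colon X\to K[n]$, the morphism $\Ker\chi\to X\times_{K[n]}C$ is a weak equivalence over $X$. The projection $X\times_{K[n]}C\to X$ is an extension with central kernel $K[n-1]$.
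\end{proof}

\begin{proposition}\label{Criterion}
A $\bb$-central extension $u\colon U\to X$ of degree $n$ is universal if and only if $U$ is $n$-acyclic and $\HH_{n+1}(u,\bb)=0$. In that case $X$ is $n$-acyclic too.
\end{proposition}
\begin{proof}
Let $V\to X$ be the homotopy fibre of a class $\psi\in\HH^{n+1}(X,L)$. Then $\Map_X(U,V)$ is the space of null-homotopies of $\psi u$. It is non-empty exactly when $u^*\psi=0$, and it is then equivalent to $\Map(U,L[n-1])$. By Lemma~\ref{Hurewicz}, it follows that $u$ is universal if and only if $U$ is $n$-acyclic and $u^*$ vanishes on $\HH^{n+1}(X,L)$ for all $L$.

We may assume that $X$ is cofibrant and that $u$ is the kernel of a fibration $X\to K[n]$. Then $u$ is an isomorphism in degrees below $n$. So if $U$ is $n$-acyclic, then $X$ is $n$-acyclic by Lemma~\ref{Replacement}. Now Lemma~\ref{Hurewicz} identifies $u^*$ with $\Hom(\HH_{n+1}(u,\bb),L)$, which is zero for all $L$ exactly when $\HH_{n+1}(u,\bb)=0$.
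\end{proof}

\begin{theorem}\label{Existence}
A simplicial object $X$ has a universal $\bb$-central extension of degree~$n$ if and only if it is $n$-acyclic. This extension is the homotopy fibre of the class $X\to\HH_{n+1}(X,\bb)[n]$ which corresponds to the identity in Lemma~\ref{Hurewicz}.
\end{theorem}
\begin{proof}
Necessity is part of Proposition~\ref{Criterion}. Let $X$ be cofibrant and $n$-acyclic, put $K=\HH_{n+1}(X,\bb)$, and represent the class by
\[
\chi\colon X\xrightarrow{\ \eta\ }\bb(X)\xrightarrow{\ \kappa\ }K[n],
\]
where $\pi_n\kappa$ is the identity. By (S1), $\kappa$ is degreewise a regular epimorphism. Hence $\chi$ is a fibration, and $Y=\Ker\kappa$ has $\pi_jY=0$ for $j\leq n$.

Let $u\colon U\to X$ be the kernel of $\chi$, and choose $Q\to U$ as in Lemma~\ref{Replacement}. The morphism $U\to Y$ is a pullback of $\eta$, so $\bb(Q)\to Y$ is a regular epimorphism. It is an isomorphism in degrees below $n$, so its kernel has trivial $\pi_j$ for $j<n$. The long exact sequence shows that $U$ is $n$-acyclic. Finally, $\chi u=0$ gives $\HH_{n+1}(u,\bb)=0$, and Proposition~\ref{Criterion} applies.
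\end{proof}

\section{Reduction to degree one}\label{Reduction}
In this section $n\geq1$ and $m=n-1$. We first show that, between $m$-truncated objects, centrality of degree $n$ is a property of a single ordinary extension. We then arrange for the domain of that extension to be perfect.

\subsection{Quotients of the top homotopy object}\label{NormalForm}
An \defn{$m$-quotient} is a morphism $f\colon V\to X$ between $m$-truncated objects such that $\pi_jf$ is an isomorphism for $j<m$ and a regular epimorphism for $j=m$. By Lemma~\ref{Strict} and the long exact sequence, a $\bb$-central extension of degree $n$ with an $m$-truncated codomain is an $m$-quotient.

For an $m$-quotient $f$, the subobject $R_f=\Zy_mV\wedge f_m^{-1}(\Bd_mX)$ is admissible, and $R_f/\Bd_mV=\Ker\pi_mf$. We associate with $f$ the ordinary extension
\[
\overline f\colon V_m/\Bd_mV\to V_m/R_f.
\]
By~\ref{Truncation}, the morphisms $V\to V/\Bd_mV$, $X\to X/\Bd_mX$ and $V/R_f\to X/\Bd_mX$ are weak equivalences. So $f$ is weakly equivalent to the projection $V/\Bd_mV\to V/R_f$. In the same way, a composable pair of $m$-quotients, $f$ followed by $g$, is weakly equivalent to
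\[
V/\Bd_mV\to V/R_f\to V/R_{gf}.
\]

\begin{lemma}\label{OneLevel}
An $m$-quotient $f\colon V\to X$ is a $\bb$-central extension of degree $n$ if and only if $\overline f$ is strongly $\bb$-central.
\end{lemma}
\begin{proof}
We first check that the condition on $\overline f$ is invariant under weak equivalence. It says that $\Ker\pi_mf$ lies in $\B$, which is clearly invariant, and that
\begin{equation}\label{Commutator}
[R_f,V_m]\leq\Bd_mV.
\end{equation}
This inequality depends only on $V$ and the subobject $\Ker\pi_mf$ of $\pi_mV$. By the remark on spans after (S2), it is enough to compare $f$ with $fw$ for a trivial fibration $w\colon V'\to V$. Such a $w$ maps $V'_m$ onto $V_m$ and $R_{fw}$ onto $R_f$, hence $[R_{fw},V'_m]$ onto $[R_f,V_m]$. The former commutator lies in $\Zy_mV'$, and $\Zy_mV'\wedge w_m^{-1}(\Bd_mV)=\Bd_mV'$ because $\pi_mw$ is invertible. So~\eqref{Commutator} holds for $f$ if and only if it holds for $fw$.

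Suppose that $f$ is $\bb$-central of degree $n$. By Lemma~\ref{Strict} we may assume that it is an extension with degreewise central kernel $K[m]$. Since $\pi_{m+1}X=0$, the long exact sequence shows that $V_m\to V_m/\Bd_mV$ maps the central subobject $K\leq V_m$ isomorphically onto $\Ker\overline f$. Hence $\overline f$ is strongly $\bb$-central.

Conversely, suppose that $K=R_f/\Bd_mV$ is central in $V_m/\Bd_mV$ and lies in $\B$. Let $p\colon V/\Bd_mV\to V/R_f$ be the projection. By the definition of $V\langle\Bd_mV\rangle$, the operators $\alpha^*$ induce, for each $j$, a monomorphism
\[
(V/\Bd_mV)_j\to\prod_{\alpha\colon[m]\to[j]}V_m/\Bd_mV,
\]
and this carries $\Ker p_j$ into $\prod_\alpha K$. So $\Ker p_j$ is central and lies in $\B$. Thus $\Ker p$ is a simplicial object of $\Ab(\B)$, whose Moore complex is $K$ in degree $m$ by~\ref{Truncation}. By the Dold--Kan theorem it is $K[m]$. Lemma~\ref{Strict} shows that $p$, and hence $f$, is $\bb$-central of degree $n$.
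\end{proof}

\begin{remark}\label{DegreeOne}
For $n=1$ we have $\overline f=\pi_0f$. So the $\bb$-central extensions of degree $1$ of an object $A$ of $\A$ are, up to weak equivalence, its strongly $\bb$-central extensions. Mapping spaces between constant objects are discrete. A universal $\bb$-central extension in the sense of~\cite{CVdL} has a $\bb$-perfect domain~\cite[Lemma~1.10]{CVdL}, so by Lemma~\ref{Strong} it is universal in the sense of Definition~\ref{Degree}. Both kinds exist exactly when $A$ is $\bb$-perfect, by \cite[Theorem~2.15]{CVdL} and Theorem~\ref{Existence}, so the two notions agree. Comparing kernels shows that for $\bb$-perfect $A$ our $\HH_2(A,\bb)$ is the Schur multiplier of~\cite{CVdL}.
\end{remark}

We say that $\A$ has \defn{exact sequential colimits} when colimits of sequences $A^0\to A^1\to\cdots$ exist and commute with finite limits.

\begin{proposition}\label{PerfectModel}
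Suppose that $\A$ has exact sequential colimits. Every $n$-acyclic simplicial object is weakly equivalent to a simplicial object $W$ whose terms $W_0,\dots,W_{n-1}$ are $\bb$-perfect.
\end{proposition}
\begin{proof}
Let $X$ be cofibrant and $n$-acyclic, and put $Y=\bb(X)$. The inclusion $Y\langle\Zy_nY\rangle\to Y$ is a weak equivalence, hence so is its pullback $X'\to X$ along the fibration $\eta\colon X\to Y$. Since $X$ is cofibrant, this pullback has a section up to homotopy. We obtain an endomorphism
\[
\varepsilon\colon X\to X'\to X
\]
which is homotopic to the identity, and such that $\eta\varepsilon$ factors through $Y\langle\Zy_nY\rangle$. That object vanishes in degrees below $n$, so $\bb(\varepsilon_j)=0$ for $j<n$.

Let $W$ be the colimit of $X\xrightarrow{\varepsilon}X\xrightarrow{\varepsilon}\cdots$. The functors $\pi_j$ are built from finite limits and cokernels, so they preserve this colimit. Each $\pi_j\varepsilon$ is the identity, so $X\to W$ is a weak equivalence. For $j<n$, the object $\bb(W_j)$ is the colimit in $\B$ of a sequence of zero morphisms, and is therefore zero.
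\end{proof}

\begin{proposition}\label{Composition}
Suppose that \UCEB\ holds, and that either $n=1$ or $\A$ has exact sequential colimits. Let $v\colon V\to U$ and $u\colon U\to X$ be $\bb$-central extensions of degree $n$, with $X$ $(n-1)$-truncated and $V$ $n$-acyclic. Then $uv$ is a $\bb$-central extension of degree $n$.
\end{proposition}
\begin{proof}
Both $u$ and $v$ are $m$-quotients. Choose $W$ weakly equivalent to $V$ with $W_m$ $\bb$-perfect: if $n=1$ take $W=\pi_0V$, and otherwise use Proposition~\ref{PerfectModel}. Choose trivial fibrations $p\colon V'\to W$ and $q\colon V'\to V$. By~\ref{NormalForm}, the given pair is weakly equivalent to
\[
V'/\Bd_mV'\to V'/R_{vq}\to V'/R_{uvq}.
\]
The regular images $R=p(R_{vq})$ and $S=p(R_{uvq})$ are admissible in $W_m$. Since $\pi_*p$ is invertible, $p$ induces a weak equivalence from this pair to
\[
W/\Bd_mW\to W/R\to W/S.
\]
The ordinary extensions associated with these two $m$-quotients are
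\[
W_m/\Bd_mW\to W_m/R\to W_m/S,
\]
and their composite is the one associated with the composite $m$-quotient. Both are $\bb$-central by Lemmas~\ref{OneLevel} and~\ref{Strong}, and $W_m/\Bd_mW$ is $\bb$-perfect. By \UCEB\ their composite is $\bb$-central, hence strongly $\bb$-central. A last application of Lemma~\ref{OneLevel} finishes the proof.
\end{proof}

\section{Recognition in all degrees}\label{Recognition}
We can now prove the main result. The equivalence of its first two conditions is essentially \cite[Theorem~4.4 and Proposition~4.6]{CVdL}, freed from the assumption $\Ab(\A)\subset\B$. What is new is that they imply the third.

\begin{theorem}\label{Main}
Let $\A$ be a semi-abelian category with enough projectives and exact sequential colimits, for instance a semi-abelian variety. For any Birkhoff subcategory $\B$ of $\A$, the following are equivalent:
\begin{enumerate}
\item condition \UCEB\ holds;
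\item a $\bb$-central extension $u\colon U\to A$ in $\A$ is universal if and only if $\HH_1(U,\bb)=\HH_2(U,\bb)=0$;
\item for every $n\geq1$ and every $(n-1)$-truncated $X\in\sA$, a $\bb$-central extension $u\colon U\to X$ of degree $n$ is universal if and only if $\HH_i(U,\bb)=0$ for $1\leq i\leq n+1$.
\end{enumerate}
Conditions 1 and 2 are equivalent without the assumption on colimits.
\end{theorem}
\begin{proof}
$1\Rightarrow3$. If $U$ is $(n+1)$-acyclic, then $u$ is universal by Proposition~\ref{Criterion}. Conversely, let $u$ be universal; we may take $U$ cofibrant. Then $U$ is $n$-acyclic, so it has a universal $\bb$-central extension $v\colon V\to U$ of degree $n$. By Proposition~\ref{Criterion}, $V$ is $n$-acyclic and $\HH_{n+1}(v,\bb)=0$. By Proposition~\ref{Composition}, $uv$ is $\bb$-central of degree $n$. The universality of $u$ gives a point $s$ of $\Map_X(U,V)$. Since $\Map_X(U,U)$ is contractible, $vs=1_U$ in the homotopy category. So the zero morphism $\HH_{n+1}(v,\bb)$ is a split epimorphism, and $\HH_{n+1}(U,\bb)=0$. For $n=1$ no colimits were used.

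$3\Rightarrow2$. If $U$ is not $\bb$-perfect, then both sides of the equivalence in 2 are false. If it is, then 2 is the case $n=1$ of 3, by Lemma~\ref{Strong} and Remark~\ref{DegreeOne}.

$2\Rightarrow1$. Let $g\colon P\to B$ and $f\colon B\to A$ be $\bb$-central with $P$ $\bb$-perfect. Both are strongly $\bb$-central. The universal $\bb$-central extension $u\colon U\to A$ has $\HH^2(U,L)=0$ for all $L\in\Ab(\B)$, by 2 and Lemma~\ref{Hurewicz}. So $u$ lifts through $f$ and then through $g$, giving $s\colon U\to P$ with $fgs=u$.

Let $I\leq B$ be the image of $gs$. Then $I\vee\Ker f=B$ with $\Ker f$ central, so $B$ is a regular image of $I\times\Ker f$. Hence $I$ is normal and $B/I$ is a quotient of $\Ker f$. Being both $\bb$-perfect and in $\B$, this quotient is zero. So $gs$ is a regular epimorphism, and the same argument applied to $g$ shows that $s$ is one. Now $\Ker(fg)=s(\Ker u)$ is central and lies in $\B$, so $fg$ is $\bb$-central.
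\end{proof}

Together with Lemma~\ref{Absolute}, this gives the following.

\begin{corollary}\label{Varieties}
In a semi-abelian variety which satisfies \UCE, condition 3 of Theorem~\ref{Main} holds for every subvariety $\B$ containing the abelian objects.\qed
\end{corollary}

Theorem~\ref{Main} allows the construction of Section~\ref{Construction} to be iterated, as Dror~\cite{Dror} did for spaces.

\begin{theorem}\label{Tower}
Let $\A$ and $\B$ be as in Theorem~\ref{Main}, with \UCEB. Every $\bb$-perfect object $A$ has a tower
\[
\cdots\to U^2\to U^1\to U^0\simeq A
\]
in which $U^n\to U^{n-1}$ is a universal $\bb$-central extension of degree $n$ and $U^n$ is $(n+1)$-acyclic. It can be chosen eventually constant in each degree, with a limit $U^\infty$ such that:
\begin{enumerate}
\item $U^\infty$ is acyclic;
\item $\pi_0U^\infty\to A$ is the universal $\bb$-central extension of $A$, and $\pi_iU^\infty\cong\HH_{i+2}(U^i,\bb)$ for $i\geq1$;
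\item $\Map(W,U^\infty)\to\Map(W,A)$ is a weak equivalence for every acyclic $W$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U^0$ be a cofibrant replacement of $A$. Suppose that $U^{n-1}$ is cofibrant, $n$-acyclic and $(n-1)$-truncated. Theorem~\ref{Existence} and Lemma~\ref{Replacement} give a universal extension $U^n\to U^{n-1}$ of degree $n$, with cofibrant domain, which is an isomorphism in degrees below $n$. The object $U^n$ is again $(n-1)$-truncated, and it is $(n+1)$-acyclic by Theorem~\ref{Main}.

The limit $U^\infty$ exists and agrees with $U^n$ in degrees at most $n$. So 1 follows from Lemma~\ref{Replacement}. Also $\pi_iU^\infty\cong\pi_iU^{i+1}$. For $i\geq1$ the object $U^i$ is $(i-1)$-truncated, and the long exact sequence identifies $\pi_iU^{i+1}$ with $\HH_{i+2}(U^i,\bb)$. With Remark~\ref{DegreeOne} this proves 2.

Let $W$ be acyclic. Every space $\Map(W,L[n])$ is contractible by Lemma~\ref{Hurewicz}, so $\Map(W,-)$ sends each $U^n\to U^{n-1}$ to a weak equivalence. The object $U^\infty$ is the limit of the tower of fibrations $(U^\infty/\Bd_mU^\infty)_{m\geq0}$. This tower is weakly equivalent to $(U^{m+1})_{m\geq0}$, through $(U^{m+1}/\Bd_mU^{m+1})_{m\geq0}$. Hence $U^\infty$ is the homotopy limit of the $U^n$, and 3 follows.
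\end{proof}

\section{Examples}\label{Examples}

\subsection{Varieties satisfying the condition}
Corollary~\ref{Varieties} and Theorem~\ref{Tower} apply to every semi-abelian variety satisfying (WNH)~\cite{Gray}. These include all categories of interest~\cite{GVdL}: groups, non-unital rings, and associative, Lie or Leibniz algebras over a commutative ring. They also apply to precrossed modules and crossed modules, which satisfy \UCE\ by~\cite[5.5]{CVdL}. In each case $\B$ may be any subvariety containing the abelian objects, such as Lie algebras inside Leibniz algebras. For groups and abelian groups we recover Dror's tower of the classifying space of a perfect group.

The subcategory $\B$ need not contain $\Ab(\A)$. Let $\A$ be the modules over a ring and $\B$ the modules annihilated by an idempotent two-sided ideal $I$. An extension is $\bb$-central when $I$ annihilates its kernel. Since $I^2=I$, such extensions compose, and \UCEB\ holds.

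\subsection{A variety of algebras}\label{Variety}
Both counterexamples lie in one variety, and in both we take $\bb=\ab$. Let $k=\F[t]$ and let $D$ be the divisible $k$-module $\F(t)/k$. An object $(G,M,N)$ of $\V$ consists of
\begin{itemize}
\item a Boolean ring $G$, not necessarily unital;
\item a $k$-module $M$, an $\F$-vector space $N$ and a linear map $\mu\colon D\otimes_kM\to N$;
\item biadditive products $G\times M\to M$ and $G\times N\to N$ such that
\[
g(ta)=t(ga),\qquad g(ha)=t\bigl((gh)a\bigr),\qquad g(hz)=0
\]
for $g,h\in G$, $a\in M$ and $z\in N$.
\end{itemize}
Morphisms preserve all of this structure. We may view $\V$ as a variety of $\Omega$-groups on $G\times M\times N$. Its operations are linear unary ones (the three projections, $t$, and the maps $\mu(d\otimes-)$) and the bilinear product $(g,a,z)(g',a',z')=(gg',ga',gz')$. So $\V$ is semi-abelian, and an ideal $(G',M',N')$ is central exactly when $G'=0$ and $GM'=GN'=0$. The abelian objects are those with $G=0$, and
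\[
\ab(G,M,N)=\bigl(0,\ M/GM,\ N/(GN+\mu(D\otimes_k GM))\bigr).
\]

\begin{example}[The colimits are needed]\label{Counter1}
Let $\C$ be the full subcategory of $\V$ on the objects with $G$ finite and $M$ finitely generated over $k$. These are exactly the objects generated by finitely many elements of $G$ and $M$ together with any subset of $N$. Since $k$ is Noetherian, $\C$ is closed under subobjects, quotients, finite products and finite sums. So it is semi-abelian. The free objects on such sets of generators provide enough projectives.

\emph{The category $\C$ satisfies \UCE.} Let $(G,M,N)\in\C$ be $\ab$-perfect. Then $M=GM=G(GM)\subset tM$. As $M$ is finitely generated, it is a torsion module on which $t$ acts bijectively. Hence $D\otimes_kM=0$, and $N=GN=G(GN)=0$. The unit of the finite Boolean ring $G$ acts on $M=GM$ as $t$. So the object has no non-zero central ideal. Thus every $\ab$-central extension with an $\ab$-perfect domain is an isomorphism, and \UCE\ holds.

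\emph{Recognition fails in $\C$ in every degree $n\geq2$.} Let $\D$ be the abelian category of those objects of $\C$ with $G=\F$, with the morphisms that are the identity on $G$. We write its objects as $(M,N)$, and write $x$ and $y$ for the actions of $1\in G$ on $M$ and $N$. Thus $x^2=tx$ and $y^2=0$. Abelianisation restricts to a right exact functor $c\colon\D\to\Ab(\C)$.

By the Dold--Kan theorem, a non-negatively graded chain complex $E$ in $\D$ gives a simplicial object of $\C$ with constant first component $\F$; we denote it by $E$ as well. The ring $\F$ is the free Boolean ring on one generator. So a complex of free objects of $\D$ gives a degreewise free simplicial object whose degeneracies preserve the generators, and this is cofibrant. Therefore
\begin{equation}\label{Derived}
\HH_{i+1}(E,\ab)\cong L_ic(E),
\end{equation}
where $L_ic$ denotes the hyper-derived functors of $c$.

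The free object $P$ of $\D$ on one generator $e\in M$ has
\[
M_P=ke\oplus kxe,\qquad N_P=(D\otimes_kM_P)\oplus y(D\otimes_kM_P).
\]
Let $\delta\colon P\to P$ send $e$ to $e+xe$. Then $c(\delta)$ is the identity, and
\[
\delta(\lambda e+\lambda'xe)=\lambda e+\bigl(\lambda+(1+t)\lambda'\bigr)xe
\]
for coefficients $\lambda,\lambda'$ in $k$ or in $D$. So $\delta$ is injective on $M_P$, while its kernel on $D\otimes_kM_P$ is spanned by $z=(1+t)^{-1}\otimes xe$. Hence
\[
T=\Ker\delta=(0,\ \F z\oplus\F yz).
\]
We have $c(T)=T/yT$ and $c(yT)=yT\neq0$, and the inclusion $yT\subset T$ induces the zero morphism $c(yT)\to c(T)$.

Let $E$ be the complex $\delta\colon P\to P$, placed in degrees $n-1$ and $n-2$. It contains $T[n-1]$ as a subcomplex. Consider the projection
\[
u\colon U=E/(yT)[n-1]\to X=E/T[n-1].
\]
Its kernel $(T/yT)[n-1]$ is central, so $u$ is $\ab$-central of degree $n$ by Lemma~\ref{Strict}. The object $X$ is $(n-2)$-truncated. For $n=2$ it is weakly equivalent to the ordinary object $(\F,k/(1+t),0)$.

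Since $E$ consists of free objects and $c(\delta)$ is invertible, $L_*c(E)=0$. For every subobject $S\leq T$, formula~\eqref{Derived} therefore gives natural isomorphisms
\[
\HH_{i+1}(E/S[n-1],\ab)\cong L_{i-n}c(S),
\]
where the right-hand side is zero for $i<n$. So $U$ is $n$-acyclic, and $\HH_{n+1}(u,\ab)$ is the zero morphism $c(yT)\to c(T)$. By Proposition~\ref{Criterion}, $u$ is universal. However, $\HH_{n+1}(U,\ab)\cong yT\neq0$.
\end{example}

\begin{example}[The truncation is needed]\label{Counter2}
Consider the subvariety of $\V$ defined by $M=0$. Its $\ab$-perfect objects are the $(G,0,0)$. They have no non-zero central ideals, so this variety satisfies \UCE. Formula~\eqref{Derived} holds here for the same reason as before, and $T$ is an object of the corresponding category $\D$.

For $n\geq1$, consider the simplicial objects $X=T[n]$ and $U=(yT)[n]$, with constant first component $\F$. The inclusion $u\colon U\to X$ is the kernel of a regular epimorphism from $X$ to the simplicial abelian object $(T/yT)[n]$, whose first component is $0$. So $u$ is $\ab$-central of degree $n$. By~\eqref{Derived}, $U$ is $n$-acyclic and $\HH_{n+1}(u,\ab)$ is again the zero morphism $c(yT)\to c(T)$. Thus $u$ is universal, although $\HH_{n+1}(U,\ab)\neq0$. The object $X$ is $n$-truncated, so the bound $n-1$ in Theorem~\ref{Main} is sharp for every $n$.
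\end{example}

\section{Final remarks}

\subsection{A single higher degree}
Theorem~\ref{Main} shows that recognition in degree one implies recognition in all degrees. We have not determined whether recognition in one fixed degree $n\geq2$ implies \UCEB.

\subsection{The role of the colimits}
Sequential colimits enter only through Proposition~\ref{PerfectModel}. So \UCEB\ gives recognition in degree $n$ in any semi-abelian category with enough projectives in which every $n$-acyclic simplicial object has a model with a $\bb$-perfect term in degree $n-1$. The category $\C$ of Example~\ref{Counter1} has too few perfect objects for this.

\end{document}
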